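\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{esint}
\usepackage{hyperref}

\DeclareMathOperator{\divo}{div}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sinto}{sint}
\DeclareMathOperator{\into}{int}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\abs}[1]{\lvert #1 \rvert}

\begin{document}
\begin{center}
\begin{Large}
The Cauchy-Born Rule in Elastodynamics via Relative Energy
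\end{Large}
\\[0.5cm]
Claude. Autonomous unpublished manuscript
\\[1cm]
\end{center}

\begin{abstract}
We give a short, self-contained proof of Braun's theorem that atomistic dynamics on a bounded domain with time-dependent boundary values follows a solution of Cauchy-Born elastodynamics for as long as that solution is regular and atomistically stable. The error is controlled by one relative energy identity, and the residual by a parity argument around a single atom. The proof also weakens the hypotheses. A $C^4$ potential suffices, and the atomistic data may deviate from the reference data by $\eps^\gamma$ for any $\gamma>\frac d2$, where $\eps$ is the lattice spacing and $d\leq 3$ the dimension.
\end{abstract}

\section{Introduction}

The motion of an elastic crystal has two standard descriptions. Macroscopically, the deformation solves a quasilinear wave equation determined by a stored energy density. Microscopically, atoms indexed by a lattice of spacing $\eps$ move according to a large system of ordinary differential equations. The Cauchy-Born rule proposes to compute the stored energy density from affinely deformed lattices. To justify the rule, one has to show that the two evolutions stay close as $\eps\to0$.

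For small displacements this was done by E and Ming \cite{EM} in a periodic setting and by Ortner and Theil \cite{OT} on the whole space. Braun and Schmidt \cite{BS} treated static boundary value problems. Building on their estimates, Braun \cite[Thm.~5.4]{B} obtained the dynamic result on bounded domains, with time-dependent boundary values, for large deformations, and up to any time for which the continuum solution is regular and atomistically stable. We know of no other proof of this theorem. Our aim is to give a simpler one, which uses no result from these papers.

Most of the work in \cite{B} comes from the choice of energy. The error $u$ is measured there by a quadratic form whose coefficients depend on the atomistic solution. Its time derivative contains the discrete gradient of $\dot u$, which the energy does not control. Such terms are pushed to order $m+1$ by two schemes of repeated integration by parts in time, where $m\geq4$ is the order of regularity. An inverse inequality then closes the estimate, provided the data errors are of size $\eps^\gamma$ with $\gamma>\frac d2+\frac1{m-1}$.

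We use the relative energy instead, that is, the energy minus its first order Taylor polynomial at the reference motion. In its time derivative the gradient of $\dot u$ cancels exactly, also in the presence of boundary errors. Both schemes disappear, and $\gamma>\frac d2$ is enough. Cutting off the potential at the outset also makes a local existence theory unnecessary.

The second simplification concerns the residual. In \cite{B} it is bounded by combining three propositions from \cite{BS}, one on the consistency error and two on mollification. We regard finite differences, mollification and cell averaging together as one smooth functional of the rescaled deformation near an atom. This functional changes sign under point reflection, and its linearization at a linear map vanishes on quadratic polynomials. These two facts give the second order estimate.

The underlying tools are well known. The relative energy method is due to Dafermos \cite{D79} and DiPerna \cite{DP}. For its use in elastodynamics without convexity see Dafermos \cite{D86} and Koumatos and Spirito \cite{KS}, who combine it with an inequality of G\aa rding type. Demoulini, Stuart and Tzavaras \cite[Sec.~5]{DST} applied it to a one-dimensional lattice. That point symmetry makes the Cauchy-Born rule second order accurate is used in \cite{OT,BS,VKO}, and we exploit it through the scaling argument of Bramble and Hilbert \cite{BH}. An atomistic G\aa rding inequality was called for in \cite{OT} and proved in \cite[Thm.~5.2]{B}. We prove the version we need by the same classical localization. The models, the reference motion and the norms on the data are those of \cite{B}.

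Section~\ref{sec:models} describes the models. Section~\ref{sec:prep} defines stability and proves the residual estimate. Section~\ref{sec:cont} lists the assumptions on the continuum solution and their immediate consequences. The main result, Theorem~\ref{thm:main}, is stated and proved in Section~\ref{sec:atom}.

\section{The Models}\label{sec:models}

\subsection{The Continuum Model}

Throughout, $d\in\{1,2,3\}$, $T_0>0$, and $\Omega\subset\R^d$ is a bounded open set with Lipschitz boundary. Dots denote time derivatives and primes denote derivatives of potentials. A body with energy density $W_{\rm cont}$ and body force $f$ moves according to
\begin{equation}\label{eq:cont}
\ddot y-\divo W_{\rm cont}'(\nabla y)=f\quad\text{in }\Omega\times(0,T_0),
\end{equation}
supplemented by initial values and Dirichlet boundary values.

\subsection{The Atomistic Model}

The interaction range is a finite set $\cR=-\cR\subset\Z^d\setminus\{0\}$ that spans $\Z^d$. Put $R_{\max}=\max_{\rho\in\cR}\abs\rho$ and $R_0=\max\{R_{\max},\sqrt d/4\}$. The atoms are indexed by $\Omega\cap\eps\Z^d$, and we distinguish the sets
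\begin{align*}
\sinto_\eps\Omega&=\{x\in\Omega\cap\eps\Z^d\colon\dist(x,\partial\Omega)>\eps R_0\},\\
\into_\eps\Omega&=\{x\in\Omega\cap\eps\Z^d\colon\dist(x,\partial\Omega)>2\eps R_0\},
\end{align*}
and $\partial_\eps\Omega=(\Omega\cap\eps\Z^d)\setminus\into_\eps\Omega$. Let $Q=(-\frac12,\frac12]^d$ and $Q_\eps(x)=x+\eps Q$. For $x\in\into_\eps\Omega$ we have $Q_\eps(x)\subset\Omega$ and $x+\eps\cR\subset\sinto_\eps\Omega$. We write $\cA_\eps(\Omega,g)$ for the set of maps $\Omega\cap\eps\Z^d\to\R^d$ that equal $g$ on $\partial_\eps\Omega$.

For maps $y$ with values in $\R^d$ and $S$ with values in $\R^{d\times\cR}=(\R^d)^\cR$, set
\[
D_\eps y(x)=\Big(\frac{y(x+\eps\rho)-y(x)}{\eps}\Big)_{\rho\in\cR},\qquad
\divo_\eps S(x)=\sum_{\rho\in\cR}\frac{S_\rho(x)-S_\rho(x-\eps\rho)}{\eps}.
\]
The site potential $W_{\rm atom}\colon\R^{d\times\cR}\to(-\infty,\infty]$ is assumed to have the point symmetry
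\[
W_{\rm atom}\circ T=W_{\rm atom},\qquad\text{where }(TA)_\rho=-A_{-\rho}.
\]
The atomistic initial-boundary value problem is
\begin{equation}\label{eq:atom}
\left\{\begin{aligned}
&\ddot y-\divo_\eps W_{\rm atom}'(D_\eps y)=f_{\rm atom}&&\text{in }\into_\eps\Omega\times(0,T_0),\\
&y=g_{\rm atom}&&\text{on }\partial_\eps\Omega\times[0,T_0],\\
&y(0)=h_{{\rm atom},0},\quad\dot y(0)=h_{{\rm atom},1}&&\text{in }\Omega\cap\eps\Z^d.
\end{aligned}\right.
\end{equation}
We always take $f_{\rm atom}$ of class $L^2$ and $g_{\rm atom}$ of class $H^2$ in time, with $h_{{\rm atom},0}\in\cA_\eps(\Omega,g_{\rm atom}(0))$ and $h_{{\rm atom},1}\in\cA_\eps(\Omega,\dot g_{\rm atom}(0))$.

For a set $\Lambda$ of sites let $\norm y_{\ell^2_\eps(\Lambda)}^2=\eps^d\sum_{x\in\Lambda}\abs{y(x)}^2$ and $\norm y_{h^1_\eps(\Lambda)}=\norm{D_\eps y}_{\ell^2_\eps(\Lambda)}$. Without a subscript, $\norm\cdot$ and $(\cdot,\cdot)$ are the norm and scalar product of $\ell^2_\eps(\into_\eps\Omega)$ for $\R^d$-valued maps, and of $\ell^2_\eps(\sinto_\eps\Omega)$ for $\R^{d\times\cR}$-valued maps. For $u\in\cA_\eps(\Omega,0)$ and $S\colon\sinto_\eps\Omega\to\R^{d\times\cR}$ we have
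\begin{equation}\label{eq:basic}
(\divo_\eps S,u)=-(S,D_\eps u),\qquad
\max\abs S\leq\eps^{-d/2}\norm S,\qquad
\norm{D_\eps u}^2\leq2\norm u_{h^1_\eps(\into_\eps\Omega)}^2 .
\end{equation}
The first is summation by parts. The last holds because every bond along which $u$ changes has an endpoint in $\into_\eps\Omega$, and $\cR=-\cR$.

\subsection{The Cauchy-Born Rule}

For $A\in\R^{d\times d}$ write $A\cR=(A\rho)_{\rho\in\cR}$, and note that $T(A\cR)=A\cR$. The Cauchy-Born density of a site potential $W$ is $W_{\rm CB}(A)=W(A\cR)$. In \eqref{eq:cont} we take $W_{\rm cont}$ to be the Cauchy-Born density of $W_{\rm atom}$.

\section{Preparations}\label{sec:prep}

\subsection{Stability}

For a symmetric linear map $K$ on $\R^{d\times\cR}$, the atomistic stability constant $\lambda_{\rm atom}(K)$ is the largest number such that
\begin{equation}\label{eq:stab}
(KD_\eps u,D_\eps u)\geq\lambda_{\rm atom}(K)\norm{D_\eps u}^2\quad\text{for all }\eps>0\text{ and }u\in\cA_\eps(\Omega,0).
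\end{equation}
This is the constant of \cite{BS,B}. The definition shows that it is $1$-Lipschitz in $K$ with respect to the operator norm.

\subsection{Residual Estimates}

Let $\eta$ be the standard mollifier, which is even, has integral one and is supported in the closed unit ball, and let $\eta_\eps=\eps^{-d}\eta(\cdot/\eps)$. We use two textbook facts. Since $d\leq3$, the space $H^{j+2}$ embeds into $C_b^j$, both on $\R^d$ and on balls. By the Bramble-Hilbert lemma (an iterated Poincar\'e inequality), for a ball $B$ and $v\in H^j(B)$ there is a polynomial $p_j$ of degree less than $j$ with
\begin{equation}\label{eq:BH}
\norm{v-p_j}_{H^j(B)}\leq C(B,j)\norm{\nabla^jv}_{L^2(B)}.
\end{equation}

\begin{prop}\label{prop:res}
Let $W\in C^4_c(\R^{d\times\cR})$ satisfy $W\circ T=W$. For $Y\in H^4(\R^d;\R^d)$, $\eps>0$ and $x\in\into_\eps\Omega$ put
\[
r(x)=\divo_\eps W'\big(D_\eps(\eta_\eps*Y)\big)(x)-\fint_{Q_\eps(x)}\divo W_{\rm CB}'(\nabla Y).
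\]
Then $\norm r\leq C\eps^2(1+\norm Y_{H^4})^3$ with $C=C(W,\cR,\Omega)$.
\end{prop}

\begin{proof}
Let $B$ be the ball of radius $2R_{\max}+1$ about $0$, and let $X=C^1(\overline B;\R^d)$. Define
\[
\Phi(v)=\divo_1W'\big(D_1(\eta*v)\big)(0)-\int_{\partial Q}W_{\rm CB}'(\nabla v)\,\nu,\qquad v\in X,
\]
where $\nu$ is the outer normal. The map $\Phi\colon X\to\R^d$ is a sum and an integral of components of $W'$ composed with bounded linear maps. Hence it has three bounded derivatives. By scaling and the divergence theorem,
\begin{equation}\label{eq:scale}
\eps\,r(x)=\Phi(v)\qquad\text{for}\quad v(\xi)=\frac{Y(x+\eps\xi)-Y(x)}{\eps}.
\end{equation}
We need two properties of $\Phi$.

(a) \emph{If $v^*(\xi)=-v(-\xi)$, then $\Phi(v^*)=-\Phi(v)$.}
Indeed, $\eta*v^*=(\eta*v)^*$ and $D_1v^*(\xi)=TD_1v(-\xi)$, while the symmetry of $W$ gives $W'(TA)_\rho=-W'(A)_{-\rho}$. Replacing $\rho$ by $-\rho$ in the sum defining $\divo_1$ shows that the first term of $\Phi$ changes sign. So does the second, because $\nabla v^*(\xi)=\nabla v(-\xi)$ and $\nu(-\xi)=-\nu(\xi)$.

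(b) \emph{If $a$ is linear and $q$ is a polynomial of degree at most two, then $\Phi'(a)q=0$.}
Indeed, $\eta*a=a$, and $\eta*q-q$ is constant. Let $K_{\rho\sigma}\in\R^{d\times d}$ be the blocks of the constant matrix $W''(\nabla a\,\cR)$. Then
\[
\Phi'(a)q=\sum_{\rho,\sigma\in\cR}K_{\rho\sigma}\Big(q(\sigma)-q(0)-q(\sigma-\rho)+q(-\rho)-\int_Q\nabla^2q[\rho,\sigma]\Big),
\]
and each bracket vanishes.

Now take $v$ from \eqref{eq:scale} and split it into its odd and even parts, $v=v_{\rm o}+v_{\rm e}$. By (a), the function $s\mapsto\Phi(v_{\rm o}+sv_{\rm e})$ is odd, so Taylor's formula gives
\[
\abs{\Phi(v)-\Phi'(v_{\rm o})v_{\rm e}}\leq C\norm{v_{\rm e}}_X^3.
\]
For $a$ and $q$ as in (b) we have $\Phi'(v_{\rm o})v_{\rm e}=(\Phi'(v_{\rm o})-\Phi'(a))v_{\rm e}+\Phi'(a)(v_{\rm e}-q)$. Therefore
\begin{equation}\label{eq:three}
\abs{\Phi(v)}\leq C\big(\norm{v_{\rm e}}_X^3+\norm{v_{\rm o}-a}_X\norm{v_{\rm e}}_X+\norm{v_{\rm e}-q}_X\big).
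\end{equation}
With $p_3,p_4$ from \eqref{eq:BH}, choose $a$ to be the odd part of $p_3$, which is linear, and $q$ to be the even part of $p_4$, which has degree at most two. Since $H^3(B)$ embeds into $X$,
\begin{align*}
\norm{v_{\rm o}-a}_X&\leq C\norm{\nabla^3v}_{L^2(B)}=C\eps^{2-d/2}\norm{\nabla^3Y}_{L^2(x+\eps B)},\\
\norm{v_{\rm e}-q}_X&\leq C\norm{\nabla^4v}_{L^2(B)}=C\eps^{3-d/2}\norm{\nabla^4Y}_{L^2(x+\eps B)}.
\end{align*}
Moreover, $v_{\rm e}$ and $\nabla v_{\rm e}$ vanish at $0$, so $\norm{v_{\rm e}}_X\leq C\eps L$ with $L=\norm{\nabla^2Y}_{L^\infty}\leq C\norm Y_{H^4}$. Thus \eqref{eq:scale} and \eqref{eq:three} yield
\[
\abs{r(x)}\leq C\eps^2\big(L^3+(1+L)\,\eps^{-d/2}\norm Y_{H^4(x+\eps B)}\big).
\]
Square, multiply by $\eps^d$ and sum over $x$. The claim follows because the balls $x+\eps B$ have bounded overlap and $\eps^d\,\#\into_\eps\Omega\leq\abs\Omega$.
\end{proof}

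\section{Continuum Elastodynamics}\label{sec:cont}

As in \cite[Thm.~5.4]{B}, the continuum solution is given. Its existence is a separate question, treated in \cite{DH} and \cite[Sec.~4]{B}. From now on we assume the following.
\begin{enumerate}[label=(A\arabic*)]
\item $W_{\rm atom}\in C^4(V)$ for an open set $V\subset\R^{d\times\cR}$, and
\[
y_{\rm cont}\in\bigcap_{k=0}^2C^k\big([0,T_0];H^{4-k}(\Omega;\R^d)\big)
\]
solves \eqref{eq:cont} with a body force $f\in C([0,T_0];L^2(\Omega;\R^d))$.
\item The compact set $\Gamma$ of values of $F_0:=\nabla y_{\rm cont}\cR$ on $\overline\Omega\times[0,T_0]$ lies in $V$, and $\lambda_{\rm atom}(W_{\rm atom}''(A))>0$ for all $A\in\Gamma$.
\end{enumerate}
Unless stated otherwise, constants below depend only on $\cR$, $V$, $W_{\rm atom}$, $\Omega$, $\Gamma$ and $\sup_t(\norm{y_{\rm cont}}_{H^4}+\norm{\dot y_{\rm cont}}_{H^3})$.

We first cut off the potential. Pick $\zeta\in C_c^\infty(V)$ equal to one near $\Gamma$, and let
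\[
W=\zeta\cdot(\zeta\circ T)\cdot W_{\rm atom},
\]
extended by zero. Then $W\in C^4_c(\R^{d\times\cR})$ and $W\circ T=W$. Since $T$ fixes every point of $\Gamma$, we have $W=W_{\rm atom}$ on an open neighborhood $U\subset V$ of $\Gamma$. In particular, $y_{\rm cont}$ also solves the Cauchy-Born equation for $W$.

Let $E$ be Stein's extension operator, which is linear and bounded from $H^k(\Omega)$ to $H^k(\R^d)$ for every $k$ \cite[Ch.~VI]{S}. The reference motion and the reference force are
\[
y_{\rm ref}=\eta_\eps*Ey_{\rm cont},\qquad
f_{\rm ref}(x,t)=\ddot y_{\rm ref}(x,t)+\fint_{Q_\eps(x)}(f-\ddot y_{\rm cont})(\cdot,t).
\]
Put $F=D_\eps y_{\rm ref}$. By the Sobolev embedding, $\nabla^2Ey_{\rm cont}$ and $\nabla E\dot y_{\rm cont}$ are bounded on $\R^d\times[0,T_0]$. Since $F_\rho(x,t)=\int_0^1\nabla y_{\rm ref}(x+s\eps\rho,t)\rho\,ds$, it follows that
\begin{equation}\label{eq:F}
\abs{F-F_0}\leq C\eps,\qquad\abs{\dot F}\leq C,\qquad\abs{F_0(x,t)-F_0(x',t)}\leq C\abs{x-x'}
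\end{equation}
on $\overline\Omega\times[0,T_0]$. Finally, \eqref{eq:cont} and Proposition~\ref{prop:res} with $Y=Ey_{\rm cont}(t)$ give
\begin{equation}\label{eq:ref}
\ddot y_{\rm ref}-\divo_\eps W'(F)=f_{\rm ref}-r\quad\text{in }\into_\eps\Omega\times[0,T_0],\qquad\norm{r(t)}\leq C\eps^2.
\end{equation}

\section{Atomistic Elastodynamics}\label{sec:atom}

For $P\colon\sinto_\eps\Omega\to\R^{d\times\cR}$ define the relative potential energy
\[
\mathcal W(t,P)=\eps^d\sum_{x\in\sinto_\eps\Omega}\big(W(F+P)-W(F)-W'(F)\cdot P\big)(x),\qquad F=F(\cdot,t).
\]
By Taylor's formula, $\abs{\mathcal W(t,P)}\leq C\norm P^2$. The corresponding lower bound is a G\aa rding inequality.

\begin{lem}\label{lem:garding}
There are $\lambda,\delta,C_0>0$ such that
\[
\mathcal W(t,P)\geq\lambda\norm P^2-C_0\big(\norm u^2+\norm{P-D_\eps u}^2\big)
\]
whenever $\eps\leq\delta$, $t\in[0,T_0]$, $\max\abs P\leq\delta$ and $u\in\cA_\eps(\Omega,0)$.
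\end{lem}

\begin{proof}
Let $K(x)=\frac12W''(F_0(x,t))$. By (A2) and compactness, $\lambda_{\rm atom}(K(x))\geq4\lambda$ for some $\lambda>0$. By \eqref{eq:F} there is $\ell>0$ such that $\abs{K(x)-K(x')}\leq\lambda$ for $\abs{x-x'}\leq2\ell$. Both numbers are independent of $t$. Fix finitely many $\chi_j\in C_c^\infty(\R^d)$, with supports of diameter at most $\ell$, such that $\sum_j\chi_j^2=1$ on $\overline\Omega$.

If $2\delta R_{\max}\leq\ell$, the sites where $D_\eps(\chi_ju)\neq0$ are within distance $2\ell$ of each other. Freezing $K$ at one of them and applying \eqref{eq:stab} to $\chi_ju$, we obtain
\[
\big(GD_\eps(\chi_ju),D_\eps(\chi_ju)\big)\geq0,\qquad\text{where }G=K-3\lambda\Id.
\]
Put $\theta=\norm u+\norm{P-D_\eps u}$. The product rule
\[
D_\eps(\chi_ju)(x)_\rho=\chi_j(x)D_\eps u(x)_\rho+u(x+\eps\rho)D_\eps\chi_j(x)_\rho
\]
shows that $\norm{D_\eps(\chi_ju)-\chi_jP}\leq C\theta$. Summing over $j$ therefore gives $0\leq(GP,P)+C\theta(\norm P+\theta)$. By Young's inequality,
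\[
(KP,P)\geq2\lambda\norm P^2-C\theta^2 .
\]
Finally, Taylor's formula and \eqref{eq:F} give $\abs{\mathcal W(t,P)-(KP,P)}\leq C(\eps+\delta)\norm P^2$. This is at most $\lambda\norm P^2$ if $\delta$ is small.
\end{proof}

Boundary errors are measured as in \cite{B}. For $z\in H^2((0,T_0);\R^d)^{\Omega\cap\eps\Z^d}$ let
\[
\mathcal F(z)=\norm{z(0)}^2+\norm{D_\eps z(0)}^2+\norm{\dot z(0)}^2+\int_0^{T_0}\big(\norm{D_\eps z}^2+\norm{D_\eps\dot z}^2+\norm{\ddot z}^2\big)\,dt,
\]
and let $\norm g_{\partial_\eps\Omega,\rm dyn}$ be the infimum of $\mathcal F(z)^{1/2}$ over all $z$ that equal $g$ on $\partial_\eps\Omega\times[0,T_0]$. The errors in the atomistic data are
\begin{align*}
\Delta_g&=\norm{g_{\rm atom}-y_{\rm ref}}_{\partial_\eps\Omega,\rm dyn},\qquad
\Delta_f=\norm{f_{\rm atom}-f_{\rm ref}}_{L^2(0,T_0;\ell^2_\eps(\into_\eps\Omega))},\\
\Delta_h&=\Big(\norm{h_{{\rm atom},1}-\dot y_{\rm ref}(0)}^2+\norm{h_{{\rm atom},0}-y_{\rm ref}(0)}^2+\norm{h_{{\rm atom},0}-y_{\rm ref}(0)}_{h^1_\eps(\into_\eps\Omega)}^2\Big)^{1/2}.
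\end{align*}

\begin{thm}\label{thm:main}
Assume {\rm(A1)} and {\rm(A2)}. There is a constant $C_*\geq1$ with the following property. If $\eps>0$ and the atomistic data are such that $\mu:=\Delta_g+\Delta_h+\Delta_f+\eps^2$ satisfies
\begin{equation}\label{eq:small}
C_*e^{C_*T_0}\mu\leq\eps^{d/2},
\end{equation}
then \eqref{eq:atom} has a unique solution $y\in H^2((0,T_0);\R^d)^{\Omega\cap\eps\Z^d}$, and for all $t\in[0,T_0]$
\begin{equation}\label{eq:est}
\norm{\dot y-\dot y_{\rm ref}}_{\ell^2_\eps(\into_\eps\Omega)}+\norm{y-y_{\rm ref}}_{h^1_\eps(\sinto_\eps\Omega)}+\norm{y-y_{\rm ref}}_{\ell^2_\eps(\into_\eps\Omega)}\leq C_*e^{C_*t}\mu .
\end{equation}
In particular, let $C_g,C_h,C_f>0$ and $\gamma\in(\frac d2,2]$. Then there is $\eps_0>0$ such that, for all $\eps\leq\eps_0$ and all data with
\[
\Delta_g\leq C_g\eps^\gamma,\qquad\Delta_h\leq C_h\eps^\gamma,\qquad\Delta_f\leq C_f\eps^\gamma,
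\]
there is a unique solution on $[0,T_0]$, and the left-hand side of \eqref{eq:est} is at most
\[
C_*e^{C_*t}(C_g+C_h+C_f+\eps^{2-\gamma})\eps^\gamma .
\]
\end{thm}

\begin{rem}
The second statement contains \cite[Thm.~5.4]{B}. That theorem assumes $d\in\{2,3\}$, $m\geq4$, a $C^m$ boundary, $W_{\rm atom}\in C_b^{m+1}(V)$, smooth compatible continuum data, and a solution $y_{\rm cont}\in\bigcap_{k=0}^mC^k([0,T_0];H^{m-k})$ satisfying (A2). These hypotheses imply ours. Its conclusion is the one above, for $\gamma\in(\frac d2+\frac1{m-1},2]$.

The exponent $\frac d2$ cannot be lowered in general. Displacing one interior atom by $L\eps$ changes $\Delta_h$ by at most $CL\eps^{d/2}$. For $\gamma<\frac d2$, the bounds on the data therefore do not even keep $D_\eps h_{{\rm atom},0}$ in a bounded set $V$.
\end{rem}

\begin{proof}
The second statement follows from the first, since \eqref{eq:small} holds for small $\eps$ when $\gamma>\frac d2$.

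Take $\delta$ from Lemma~\ref{lem:garding}. By \eqref{eq:F} we can decrease it so that $F+P\in U$ whenever $\eps\leq\delta$ and $\abs P\leq\delta$. Condition \eqref{eq:small} implies $\eps^{2-d/2}\leq1/C_*$, so $\eps\leq\delta$ if $C_*$ is large. No other constant in the proof depends on $C_*$.

\emph{Step 1: The error equation.}
With $W$ in place of $W_{\rm atom}$, problem \eqref{eq:atom} is a finite system of ordinary differential equations. Its right-hand side is globally Lipschitz in the unknowns and square integrable in time. It therefore has a unique $H^2$ solution $y$ on $[0,T_0]$. Choose an extension $z$ of the boundary error $g_{\rm atom}-y_{\rm ref}$ with $\mathcal F(z)^{1/2}\leq\Delta_g+\eps^2\leq\mu$, and set
\[
u=y-y_{\rm ref}-z,\qquad P=D_\eps(y-y_{\rm ref})=D_\eps u+D_\eps z,\qquad S=W'(F+P)-W'(F).
\]
Then $u(t),\dot u(t)\in\cA_\eps(\Omega,0)$, and subtracting \eqref{eq:ref} from the equation for $y$ gives
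\begin{equation}\label{eq:err}
\ddot u=\divo_\eps S+b,\qquad b=f_{\rm atom}-f_{\rm ref}+r-\ddot z.
\end{equation}
Integrating $D_\eps\dot z$ and $\ddot z$ in time, and bounding powers of $t$ by $Ce^t$, we get
\begin{equation}\label{eq:data}
\norm{z(t)}^2+\norm{\dot z(t)}^2+\norm{D_\eps z(t)}^2+\int_0^t\big(\norm b^2+\norm{D_\eps\dot z}^2\big)\,d\tau\leq Ce^t\mu^2.
\end{equation}
The quantity to be estimated is
\[
N(t)=\norm{\dot u}^2+\norm u^2+\norm P^2.
\]
The definitions of $\Delta_h$ and $\mathcal F$, together with the last inequality in \eqref{eq:basic}, give $N(0)\leq C\mu^2$.

\emph{Step 2: The relative energy identity.}
Let
\[
\mathcal E(t)=\tfrac12\norm{\dot u}^2+(C_0+1)\norm u^2+\mathcal W(t,P).
\]
This function is absolutely continuous, and $\mathcal E\leq CN$. By the chain rule, and by \eqref{eq:err} with summation by parts,
\[
\frac d{dt}\mathcal W(t,P)=(S,\dot P)+\big(S-W''(F)P,\dot F\big),\qquad
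\frac d{dt}\tfrac12\norm{\dot u}^2=-(S,D_\eps\dot u)+(b,\dot u).
\]
Since $\dot P=D_\eps\dot u+D_\eps\dot z$, the terms containing $D_\eps\dot u$ cancel:
\[
\dot{\mathcal E}=(b,\dot u)+(S,D_\eps\dot z)+\big(S-W''(F)P,\dot F\big)+2(C_0+1)(u,\dot u).
\]
Pointwise we have $\abs S\leq C\abs P$, $\abs{S-W''(F)P}\leq C\abs P^2$ and $\abs{\dot F}\leq C$. Hence $\dot{\mathcal E}\leq CN+\norm b^2+\norm{D_\eps\dot z}^2$, and \eqref{eq:data} yields
\begin{equation}\label{eq:energy}
\mathcal E(t)\leq Ce^t\mu^2+C\int_0^tN\,d\tau\qquad\text{for all }t\in[0,T_0].
\end{equation}

\emph{Step 3: Closing the estimate.}
Suppose that $\max\abs P\leq\delta$ on $[0,t]$. On this interval Lemma~\ref{lem:garding} gives $N\leq C(\mathcal E+\norm{D_\eps z}^2)$. By \eqref{eq:data}, \eqref{eq:energy} and Gr\"onwall's inequality,
\begin{equation}\label{eq:N}
N(t)\leq C_1^2e^{2C_1t}\mu^2
\end{equation}
for a constant $C_1$. After enlarging $C_1$, this holds at $t=0$ unconditionally, by Step~1. If $C_*\geq\max\{C_1,2C_1/\delta\}$, then \eqref{eq:N}, \eqref{eq:basic} and \eqref{eq:small} imply
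\[
\max\abs{P(t)}\leq\eps^{-d/2}C_1e^{C_1t}\mu\leq\delta/2 .
\]
Thus the continuous function $\max\abs P$ starts below $\delta$ and has no first time at which it reaches $\delta$. Consequently \eqref{eq:N} holds on all of $[0,T_0]$. Together with \eqref{eq:data} it gives \eqref{eq:est} for $C_*$ large.

\emph{Step 4: Removing the cutoff.}
By Step~3, $D_\eps y=F+P$ stays in $U$, where $W=W_{\rm atom}$. So $y$ solves \eqref{eq:atom}. Let $\hat y$ be another solution, and let $t_1$ be the largest time such that $\hat y=y$ on $[0,t_1]$. If $t_1<T_0$, then $D_\eps\hat y$ remains in the open set $U$ somewhat beyond $t_1$. Up to that later time $\hat y$ solves the problem for $W$, so it equals $y$ by the uniqueness in Step~1. This contradicts the choice of $t_1$, and hence $\hat y=y$.
\end{proof}

\begin{thebibliography}{DST12}

\bibitem[BH70]{BH}
J.~H. Bramble and S.~R. Hilbert.
Estimation of linear functionals on Sobolev spaces with application to Fourier transforms and spline interpolation.
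\emph{SIAM J. Numer. Anal.} 7 (1970), 112--124.

\bibitem[Bra16]{B}
J.~Braun.
Connecting atomistic and continuous models of elastodynamics.
arXiv:1606.01723 (2016). Theorem numbers refer to this version.

\bibitem[BS16]{BS}
J.~Braun and B.~Schmidt.
Existence and convergence of solutions of the boundary value problem in atomistic and continuum nonlinear elasticity theory.
arXiv:1604.00197 (2016).

\bibitem[Daf79]{D79}
C.~M. Dafermos.
The second law of thermodynamics and stability.
\emph{Arch. Ration. Mech. Anal.} 70 (1979), 167--179.

\bibitem[Daf86]{D86}
C.~M. Dafermos.
Quasilinear hyperbolic systems with involutions.
\emph{Arch. Ration. Mech. Anal.} 94 (1986), 373--389.

\bibitem[DH85]{DH}
C.~M. Dafermos and W.~J. Hrusa.
Energy methods for quasilinear hyperbolic initial-boundary value problems. Applications to elastodynamics.
\emph{Arch. Ration. Mech. Anal.} 87 (1985), 267--292.

\bibitem[DST12]{DST}
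S.~Demoulini, D.~Stuart and A.~Tzavaras.
Weak-strong uniqueness of dissipative measure-valued solutions for polyconvex elastodynamics.
\emph{Arch. Ration. Mech. Anal.} 205 (2012), 927--961. arXiv:1109.6686.

\bibitem[DiP79]{DP}
R.~J. DiPerna.
Uniqueness of solutions to hyperbolic conservation laws.
\emph{Indiana Univ. Math. J.} 28 (1979), 137--188.

\bibitem[EM07]{EM}
W.~E and P.~Ming.
Cauchy-Born rule and the stability of crystalline solids: dynamic problems.
\emph{Acta Math. Appl. Sin. Engl. Ser.} 23 (2007), 529--550.

\bibitem[KS17]{KS}
K.~Koumatos and S.~Spirito.
Quasiconvex elastodynamics: weak-strong uniqueness for measure-valued solutions.
arXiv:1707.08368 (2017).

\bibitem[OT13]{OT}
C.~Ortner and F.~Theil.
Justification of the Cauchy-Born approximation of elastodynamics.
\emph{Arch. Ration. Mech. Anal.} 207 (2013), 1025--1073. arXiv:1202.3858.

\bibitem[Ste70]{S}
E.~M. Stein.
\emph{Singular Integrals and Differentiability Properties of Functions.}
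Princeton University Press, 1970.

\bibitem[VO13]{VKO}
B.~Van Koten and C.~Ortner.
Symmetries of 2-lattices and second order accuracy of the Cauchy-Born model.
\emph{Multiscale Model. Simul.} 11 (2013), 615--634.

\end{thebibliography}

\end{document}
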